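\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\Se}{S^{\mathsf e}}
\newcommand{\dcat}{{\mathsf D}}
\newcommand{\Shift}{\mathsf{\Sigma}}
\newcommand{\lotimes}{\otimes^{\mathsf L}}
\newcommand{\ov}{\overline}
\newcommand{\col}{\colon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rhom}{\mathsf{R}Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gdim}{G-dim}
\DeclareMathOperator{\pd}{pd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
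\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{itheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title[Detecting Gorenstein algebras]
{Gorenstein algebras are detected by a single cohomology module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avramov and Iyengar proved that a flat homomorphism $K\to S$, essentially of
finite type over a noetherian ring, is Gorenstein if and only if the direct
sum of all the modules $\Ext^n_{S\otimes_KS}(S,S\otimes_KS)$ is invertible.
It is shown that when $\Spec S$ is connected it suffices for one specified
summand to have finite projective dimension.  The Gorenstein property is also
characterized by the vanishing of a single Ext module over $S\otimes_KS$, and
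is shown to hold on the support of every finite $S$-module of finite
G-dimension over $S\otimes_KS$.  These results need no Cohen-Macaulay or
generic hypothesis, and hold in all characteristics.
\end{abstract}

\maketitle

\section*{Introduction}

The Gorenstein property of a family of algebras is defined fiber by fiber, but
it can be read off the diagonal of the family.  This paper is concerned with
how little information about the diagonal is needed for that purpose.

Let $K$ be a commutative noetherian ring and $\sigma\col K\to S$ a \emph{flat}
homomorphism, \emph{essentially of finite type}.  For $\fn\in\Spec S$ set
$F(\fn)=S_\fn/(\fn\cap K)S_\fn$, and let $t(\fn)$ be the transcendence degree
of the residue field extension at $\fn$.  The map $\sigma$ is Gorenstein, or
Cohen-Macaulay, \emph{at $\fn$} if the ring $F(\fn)$ is so.  We view
$S$-modules as modules over $\Se=S\otimes_KS$ through the multiplication map
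$\mu\col\Se\to S$, and set
\[
\HH^n=\Ext^n_{\Se}(S,\Se)\,.
\]
These are Hochschild cohomology modules when $S$ is projective over $K$.

The main theorem of Avramov and Iyengar \cite[Theorems 2 and 2.4]{AI} says that
$\sigma$ is Gorenstein if and only if $\bigoplus_n\HH^n$ is invertible, if and
only if $S$ has finite G-dimension over $\Se$.  They note two drawbacks: the
test involves \emph{infinitely many} modules, and it asks for more than
\emph{vanishing}.  As a remedy they conjectured that a Cohen-Macaulay map with
$\Spec S$ connected is Gorenstein if $\HH^n=0$ for
$t<n\le t+\max\{\dim S,1\}$, where $t=t(\fq)$ for a minimal prime
$\fq$.\footnote{The arXiv version has $\min$; the discussion there shows that
$\max$ is meant.}  Using \cite{ABS,HH}, they proved this when $K$ is Gorenstein
and $S$ is generically Gorenstein.  The conjecture fails in general: B\"ohmler
and Marczinzik \cite{BM} found a non-Gorenstein local $\mathbb Q$-algebra of
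rank $48$ with $\HH^1=0$.

Nevertheless, both drawbacks can be removed for every $\sigma$.  Given a finite
$S$-module $M$ and an integer $n\ge0$, choose a resolution $L$ of $M$ by finite
projective $\Se$-modules and set
\begin{align*}
T_n(M)&=\coker\big(\Hom_{\Se}(L_n,\Se)\to\Hom_{\Se}(L_{n+1},\Se)\big)\,,\\
E_n(M)&=\Ext^{n+2}_{\Se}(T_n(M),\Se)\,.
\end{align*}
Thus $T_n(M)$ is the transpose of an $n$th syzygy of $M$, in the sense of
\cite{AB}.  Lemma~\ref{cokernel} shows that $E_n(M)$ is an $S$-module,
independent of $L$.  Let $\delta(\fn)$ denote the depth of the local ring of
$\Se$ at $\mu^{-1}(\fn)$.

\begin{itheorem}
\label{ivanishing}
If $S$ is a localization of a $K$-algebra with $d$ generators and
$n\ge\dim S+d$, then $\sigma$ is Gorenstein if and only if $E_n(S)=0$.

More generally, if $E_n(M)_\fn=0$ for some finite $S$-module $M$ with
$M_\fn\ne0$ and some $n>\delta(\fn)$, then $\sigma$ is Gorenstein at $\fn$.
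\end{itheorem}

This is contained in Theorem~\ref{vanishing} and Corollary~\ref{locus}.  When
$\sigma$ is Cohen-Macaulay at $\fn$ the value $n=\delta(\fn)$ is also allowed,
and neither local bound can be lowered.  The closest precedent is the case of a
residue field: Dey and Takahashi \cite[\S4]{DT} and Otake \cite[3.7]{Ot}
recognize Gorenstein rings, and rings of type one, by the torsionfreeness of
its syzygies.  The new feature is that over an enveloping algebra \emph{every}
module on the diagonal is a test module.  In particular, the criterion by
G-dimension has nothing to do with the specific module $S$:

\begin{itheorem}
\label{igdim}
A finite $S$-module $M$ has finite G-dimension over $\Se$ if and only if it has
finite G-dimension over $S$ and $\sigma$ is Gorenstein at each
$\fn\in\Supp_SM$.
\end{itheorem}

Here and below, finiteness of a homological dimension is understood locally, at
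each prime ideal.  The next result, proved as Theorem~\ref{single}, concerns
the modules $\HH^n$ themselves.  One of them suffices, and it need not be
assumed invertible.

\begin{itheorem}
\label{isingle}
Assume that $\Spec S$ is connected.  Set $t=t(\fq)$ for some minimal prime
$\fq$, and $b=\inf\{n\mid\HH^n\ne0\}$.  The following conditions are
equivalent.
\begin{enumerate}[\quad\rm(i)]
\item The homomorphism $\sigma$ is Gorenstein.
\item $\HH^t$ has finite projective dimension over $S$.
\item $\HH^b$ has finite G-dimension over $S$.
\item Some non-zero module $\HH^n$ has finite G-dimension over $\Se$.
\end{enumerate}
\end{itheorem}

When $K$ is Gorenstein and $S$ is Cohen-Macaulay, $\HH^t$ is the dual of a
canonical module.  Homological dimensions of that dual are studied in
\cite{DHM}, and no novelty is claimed for (ii) and (iii) in this special case.
Without the Cohen-Macaulay hypothesis $b$ can be smaller than $t$, see
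\cite[\S3]{AI}, and the proof for (ii) uses the New Intersection Theorem.

Finally, the known case of the conjecture extends to arbitrary base rings, with
a hypothesis weaker than vanishing; see Theorem~\ref{window}.

\begin{itheorem}
\label{iwindow}
Assume that $\Spec S$ is connected, and that $\sigma$ is Cohen-Macaulay and is
Gorenstein at the associated primes of $S$.  If $\HH^n$ is zero, or just has
finite G-dimension over $S$, for $t<n\le t+\dim S$, then $\sigma$ is
Gorenstein.
\end{itheorem}

The proofs start from the reduction formula of Avramov, Iyengar, Lipman, and
Nayak \cite{AILN}, which identifies $\Rhom_{\Se}(S,\Se)$ with the dual of a
semidualizing complex $D$.  That dual carries an involution, induced by the
symmetry of $D\lotimes_SD$.  The use of this symmetry to recognize Gorenstein
rings goes back to Avramov, Buchweitz, and \c Sega \cite[\S2]{ABS}; see also
\cite{HH,LMS}.  A flip on $\Rhom_{\Se}(S,\Se)$ appears in Van den Bergh's work
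on Calabi-Yau algebras \cite{VdB}.  Here the involution is played against
biduality, which is what makes generic hypotheses unnecessary in the first
three theorems.

The commutative Tachikawa conjecture, in which $\HH^n$ is assumed to vanish for
\emph{all} $n>t$, is not settled here; see Remark~\ref{open}.

\section{Semidualizing complexes}
\label{Semidualizing complexes}

In this section and the next $(R,\fm,k)$ is a commutative noetherian local
ring, $e=\depth R$, and $U=\Spec R\smallsetminus\{\fm\}$.

Complexes are graded cohomologically, and $\dcat(R)$ is the derived category.
The numbers $\inf X$ and $\sup X$ are the extreme degrees in which $\hh(X)$ is
non-zero, and $\tau^{\le n}$ and $\tau^{\ge n}$ are the canonical truncations.
A complex is \emph{homologically finite} if its total cohomology is a finite
module.  We set
\begin{gather*}
X^*=\Rhom_R(X,R)\,,\qquad \ov X=\hh(k\lotimes_RX)\,,\\
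\depth X=\inf\{n\mid\Ext^n_R(k,X)\ne0\}\,,
\end{gather*}
and write $\ov f\col\ov X\to\ov Y$ for the map induced by a morphism
$f\col X\to Y$.

\begin{chunk}
\label{adjunction}
For homologically finite $X\not\simeq0$ and any $Y$, adjunction gives an
isomorphism of graded vector spaces, natural in $X$ and $Y$:
\begin{equation}
\label{eq:ext}
\Ext_R(k,\Rhom_R(X,Y))\cong\Hom_k(\ov X,\Ext_R(k,Y))\,.
\end{equation}
The top degree of $\ov X$ is $\sup X$ by Nakayama's Lemma, whence
\begin{equation}
\label{eq:depth}
\depth\Rhom_R(X,Y)=\depth Y-\sup X\,.
\end{equation}
\end{chunk}

\begin{chunk}
\label{depth}
Let $Y$ be a complex with $\inf Y$ finite.  We use some standard facts on
depth; for (c) see \cite[\S A.6]{Ch1}.
\begin{enumerate}[\quad\rm(a)]
\item The map $\Ext^i_R(k,\tau^{\le n}Y)\to\Ext^i_R(k,Y)$ is bijective for
$i\le n$ and injective for $i=n+1$.
\item One has $\depth Y\ge\inf Y$.  Equality holds if and only if the lowest
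cohomology module has non-zero socle; for instance, if it has finite length.
\item If $Y$ is homologically finite, then
$\depth Y\le\depth_{R_\fp}Y_\fp+\dim(R/\fp)$ for each prime ideal $\fp$.
\item If $e\ge2$, then $\Gamma(U,\mathcal O_U)=R$, and so $U$ is connected.
\end{enumerate}
\end{chunk}

\begin{chunk}
\label{gdim}
A homologically finite complex $X$ has \emph{finite G-dimension} if and only if
$X^*$ is homologically finite and the biduality morphism $X\to X^{**}$ is an
isomorphism.  If two complexes in an exact triangle have this property, then so
does the third.  Finite modules of finite projective dimension have it.  A
non-zero module $G$ of finite G-dimension satisfies
\[
\gdim_RG=\sup G^*=e-\depth G\,.
\]
See \cite{AB} and \cite[Chapter 2]{Ch1}.
\end{chunk}

\begin{chunk}
\label{setup}
Let $C$ be a \emph{semidualizing} complex: $C$ is homologically finite and the
homothety $R\to\Rhom_R(C,C)$ is an isomorphism.  We say that $C$ is
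\emph{invertible} if it is isomorphic to a shift of $R$; equivalently, if
$\rank_k\ov C=1$.  Set
\[
A=C^*\,,\qquad c=\sup C\,,\qquad a=e-c\,,\qquad r=\rank_k\ov C{}^{\,c}\,.
\]
Thus $r$ is the minimal number of generators of $\hh^c(C)$.  Formula
\eqref{eq:depth} yields
\begin{equation}
\label{eq:depths}
\depth C=e+c\quad\text{and}\quad\depth A=a\,.
\end{equation}

The homothety induces an isomorphism $A\simeq\Rhom_R(C\lotimes_RC,C)$.  Let
$\theta\col A\to A$ be the automorphism obtained by exchanging the two tensor
factors.  Its formation commutes with localization.  When $C\simeq\Shift^jR$
one has $A\simeq\Shift^{-j}R$ and $\theta=(-1)^j$.

With $W=\Ext_R(k,C)$, formula \eqref{eq:ext} gives
\begin{equation}
\label{eq:swap}
\Ext_R(k,A)\cong\Hom_k(\ov C\otimes_k\ov C,W)\,,
\end{equation}
and $\theta$ acts by composition with the map
$s(v\otimes w)=(-1)^{|v||w|}w\otimes v$.
\end{chunk}

This notation is kept until the end of Section~\ref{Cohomology of the dual}.

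\begin{lemma}
\label{scalar}
If $C$ is not invertible, then $\theta$ does not act as a scalar on
$\Ext^{a+1}_R(k,A)$.  If $r\ge2$, then it does not act as a scalar on
$\Ext^a_R(k,A)$.
\end{lemma}

\begin{proof}
The endomorphism ring of $C$ is local, so $C$ is indecomposable.  If
$\ov C{}^{\,c-1}=0$, then the term of degree $c$ in a minimal free resolution
of $C$ splits off, and so $C$ is invertible.  Otherwise $s$ exchanges the two
non-zero summands of
\[
(\ov C\otimes_k\ov C)^{2c-1}=(\ov C{}^{\,c}\otimes_k\ov C{}^{\,c-1})\oplus
(\ov C{}^{\,c-1}\otimes_k\ov C{}^{\,c})\,.
\]
The linear maps from this space to $W^{e+c}\ne0$ form a $\theta$-stable
subspace of $\Ext^{a+1}_R(k,A)$, which proves the first assertion.  For the
second one, note that $\Ext^a_R(k,A)$ is
$\Hom_k(\ov C{}^{\,c}\otimes_k\ov C{}^{\,c},W^{e+c})$, and that $s$ is not a
scalar on $\ov C{}^{\,c}\otimes_k\ov C{}^{\,c}$ when $r\ge2$.
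\end{proof}

The next two lemmas show that biduality conflicts with this behavior of
$\theta$.  The first one extends the known fact that a semidualizing complex of
finite G-dimension is invertible; see \cite[\S8]{Ch2}.

\begin{lemma}
\label{key}
The complex $C$ is invertible if either of the following exists.
\begin{enumerate}[\quad\rm(1)]
\item A morphism $\alpha\col X\to A$, with $X$ of finite G-dimension, such that
$\Ext_R(k,\alpha)\ne0$.
\item A morphism $f\col C\to R$ with $\ov f\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Set $Y=X^*$ and identify $X$ with $Y^*$.  By adjunction, every morphism
$X\to C^*$ is then the dual of a morphism $C\to Y$.  Write $\alpha=f^*$ and
$\theta\alpha=g^*$.  As $Y^*\simeq\Rhom_R(Y\lotimes_RC,C)$, one has
\[
\Ext_R(k,X)\cong\Hom_k(\ov Y\otimes_k\ov C,W)\,.
\]
Under this isomorphism and \eqref{eq:swap} the map $\Ext_R(k,f^*)$ is
composition with $\ov f\otimes1$, and likewise for $g$.  Hence $\ov f\ne0$.  As
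$W\ne0$, the equality $\theta f^*=g^*$ gives $(\ov f\otimes1)s=\ov g\otimes1$;
that is,
\[
\pm\ov f(w)\otimes v=\ov g(v)\otimes w
\quad\text{for all homogeneous }v,w\in\ov C\,.
\]
Choosing $w$ with $\ov f(w)\ne0$, one sees that every $v$ is a multiple of $w$.

(2) By \eqref{eq:ext}, part (1) applies to $\alpha=f^*\col R\to A$.
\end{proof}

\begin{chunk}
\label{evaluation}
Let $M$ be a finite module and set $N=\Rhom_R(M,A)$.  An element $x\in M$,
viewed as a map $R\to M$, induces a morphism $N\to A$.  Restricting it to
$\tau^{\le n}N$ defines an $R$-linear \emph{evaluation map}
\[
\eta^n_M\col M\longrightarrow\Hom_{\dcat(R)}(\tau^{\le n}N,A)\,.
\]
\end{chunk}

\begin{lemma}
\label{surjective}
Assume that $\eta^n_M$ is surjective for some finite module $M\ne0$.  If $n>a$,
then $C$ is invertible.  If $n=a$, then $r=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{scalar} it suffices to show that $\theta$ acts as a scalar on
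$B=\Ext^i_R(k,A)$ for each $i\le n$.  We may assume $B\ne0$.

Pick $x\in M\smallsetminus\fm M$, and then $y\in M$ with
$\theta\circ\eta^n_M(x)=\eta^n_M(y)$.  By \ref{depth}(a) and \eqref{eq:ext},
the space $\Ext^i_R(k,\tau^{\le n}N)$ consists of the linear maps
$\ov M\to\Ext_R(k,A)$ of degree $i$.  By naturality, $\eta^n_M(x)$ acts on it
as evaluation at the class $\ov x$ in $\ov M{}^{\,0}=M/\fm M$.  Therefore
\[
\theta(\varphi(\ov x))=\varphi(\ov y)
\quad\text{for every linear map }\varphi\col M/\fm M\to B\,.
\]
In particular, $\varphi(\ov x)=0$ implies $\varphi(\ov y)=0$, so
$\ov y=\lambda\ov x$ for some $\lambda\in k$.  Since $\varphi(\ov x)$ ranges
over all of $B$, the map $\theta$ acts on $B$ as $\lambda$.
\end{proof}

Below degree $a$ the situation is different.

\begin{lemma}
\label{below}
Assume that $C_\fp$ is invertible for each $\fp\in U$.  Fix $n<a$ and let
$\iota\col\tau^{\le n}A\to A$ be the canonical morphism.
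\begin{enumerate}[\quad\rm(1)]
\item One has $\theta\iota=\epsilon\iota$ for some $\epsilon\in\{1,-1\}$.
\item If $e\ge2$, then $\eta^n_R$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $Y=\tau^{\le n}A$ and $B=\Hom_{\dcat(R)}(Y,A)$; we may assume
$Y\not\simeq0$.  For $\fp\in U$ write $C_\fp\simeq\Shift^{j(\fp)}R_\fp$.  The
function $j$ is locally constant and satisfies $j\ge-c=a-e$.  If $j(\fp)\le n$,
then $\iota_\fp$ is an isomorphism; otherwise $Y_\fp\simeq0$.

It follows that the cohomology modules of $\Rhom_R(Y,A)$ in non-zero degrees
have finite length.  This complex is bounded below, and has positive depth by
\eqref{eq:depth}.  By \ref{depth}(b) it has no cohomology in negative degrees,
and $B$ has zero socle.

(1) The function $j$ is constant on $\{\fp\in U\mid j(\fp)\le n\}$.  Indeed, if
$e\ge2$, then $U$ is connected, and if $e\le1$, then the only possible value is
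$a-1$.  Hence, for a suitable sign $\epsilon$, the element
$(\theta-\epsilon)\iota$ of $B$ vanishes on $U$.  As $B$ has zero socle, this
element is zero.

(2) Now $j$ is constant on $U$.  If $j>n$, then $B$ has finite length, so
$B=0$.  Otherwise $\eta^n_R\col R\to B$ is bijective on $U$, so it is injective
and its cokernel has finite length.  That cokernel is zero because
$\Hom_R(k,B)=0=\Ext^1_R(k,R)$.
\end{proof}

\section{Cohomology of the dual complex}
\label{Cohomology of the dual}

Here we show that invertibility of $C$ is visible in individual cohomology
modules of $A$.  The \emph{rank} of a module of finite projective dimension is
the alternating sum of the ranks in a finite free resolution; it does not
change under localization.

\begin{theorem}
\label{local}
The complex $C$ is invertible under either of the following conditions.
\begin{enumerate}[\quad\rm(1)]
\item For $g=\inf A$, the module $\hh^g(A)$ has a non-zero direct summand $G$
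of finite G-dimension.
\item For some integer $g$, the module $\hh^g(A)$ has a direct summand $G$ of
finite projective dimension and positive rank.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{critical}
Assume that $C$ is not invertible, and that $C_\fp$ is invertible for each
$\fp\in U$.  The module $\hh^a(A)\oplus\hh^{a+1}(A)$ then has infinite
G-dimension.

If $r\ge2$, then $\hh^a(A)$ has depth zero and infinite G-dimension.
\end{theorem}

The proofs are given after recalling the New Intersection Theorem \cite{Ro}.

\begin{chunk}
\label{nit}
If $0\to P_l\to\cdots\to P_0\to0$ is a complex of finite free $R$-modules whose
homology is non-zero and has finite length, then $\dim R\le l$.
\end{chunk}

\begin{proof}[Proof of Theorem \emph{\ref{local}}]
Shifting $C$, we may assume $g=0$.  Both parts are proved by induction on
$\dim R$.

(1) Let $\alpha$ be the composition $G\to\hh^0(A)\simeq\tau^{\le0}A\to A$.  By
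\ref{depth}(a), the map $\Ext^i_R(k,\alpha)$ is injective for $i\le1$.  Thus
Lemma~\ref{key} settles the case $\depth G\le1$, which includes the case
$\dim R=0$.

Assume $\depth G\ge2$.  Then $e\ge2$ by \ref{gdim}, so $U$ is connected.  For
$\fp\in U\cap\Supp G$ the induction hypothesis shows that $C_\fp$ is
invertible; hence $G_\fp\cong R_\fp$ and $\alpha_\fp$ is an isomorphism.  The
non-empty closed subset $U\cap\Supp G$ of $U$ is therefore open, so it equals
$U$.  In particular, $C_\fp\simeq R_\fp$ for $\fp\in U$, which gives $c\ge0$.
Also $c\le e$, since $0=\inf A\le\depth A=e-c$.

Let $f\col C\to G^*$ be the morphism adjoint to $\alpha$, and $Z$ its cone.  As
$f$ is an isomorphism on $U$, the cohomology of $Z$ has finite length.  From
\ref{gdim} and \eqref{eq:depth} one gets $\sup G^*\le e-2$ and $\depth G^*=e$.
Together with \eqref{eq:depths} this yields
\[
\sup Z\le\max\{e-2,\,c-1\}\quad\text{and}\quad
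\depth Z\ge\min\{e,\,e+c-1\}\,.
\]
Both for $c=0$ and for $1\le c\le e$ it follows that $\depth Z>\sup Z$.  By
\ref{depth}(b) this forces $Z\simeq0$.  Thus $A\simeq G^{**}\simeq G$ has
finite G-dimension, and Lemma~\ref{key} applies to the identity of $A$.

(2) Suppose first that $e=0$, so that $G$ is free.  Let $F$ be a minimal free
resolution of $C$, and choose a cycle $f$ of degree $0$ in $\Hom_R(F,R)$ whose
class has zero annihilator.  As the socle of $R$ is not zero, $f$ is not in
$\fm\Hom_R(F,R)$.  Hence $\ov f\ne0$, and Lemma~\ref{key}(2) applies.

Now let $e\ge1$.  The induction hypothesis gives
$C_\fp\simeq R_\fp\cong G_\fp$ for each $\fp\in U$.  If $\inf A=0$, then part
(1) applies.  We assume $\inf A<0$ and derive a contradiction.  The lowest
cohomology module of $A$ has finite length, so $e-c=\inf A<0$.  Applying
\ref{depth}(c) to $C$ at a minimal prime one obtains
\[
\dim R\ge\depth C=e+c\ge2e+1\ge e+2\,.
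\]

Let $P$ be a minimal free resolution of $G$; its length is at most $e$.  There
is a homomorphism $G\to R$ that is bijective on $U$.  Indeed, when $e\ge2$ the
determinant of $P$ trivializes the line bundle defined by $G$ on $U$, and
$\Gamma(U,\mathcal O_U)=R$.  When $e=1$ the complex $P$ has the form
$0\to R^m\to R^{m+1}\to0$ with $m\ge0$, and the signed maximal minors of its
differential define a map $G\to R$.  It is surjective on $U$, where $G$ is
locally free of rank one, so it is bijective there.

The cone of $P\to R$ is a free complex of length at most $e+1$ with homology of
finite length.  It is exact by \ref{nit}, so $G\cong R$.  A generator of $G$ is
a morphism $f\col C\to R$ that is an isomorphism on $U$.  Its cone $Z$ has
cohomology of finite length and $\depth Z\ge\min\{e,e+c-1\}\ge1$, so
$\hh^0(Z)=0$.  Thus $\hh^0(f)$ is surjective, and so $f$ has a section.  Since
$C$ is indecomposable, $C\simeq R$.  This contradicts $\inf A<0$.
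\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{critical}}]
Set $n=a$ if $r\ge2$, and $n=a+1$ otherwise.  Consider the exact triangle
\[
\tau^{\le a-1}A\longrightarrow\tau^{\le n}A\xrightarrow{\ \pi\ }
X\longrightarrow\qquad\text{with}\quad X=\tau^{\ge a}\tau^{\le n}A\,,
\]
and let $\iota\col\tau^{\le n}A\to A$ be the canonical morphism.  By
Lemma~\ref{below}(1) there is a sign $\epsilon$ such that
$(\theta-\epsilon)\iota$ vanishes on $\tau^{\le a-1}A$.  Hence
$(\theta-\epsilon)\iota=\alpha\pi$ for some $\alpha\col X\to A$.

The map $\Ext^n_R(k,\iota)$ is bijective by \ref{depth}(a), and
$\Ext^n_R(k,\theta-\epsilon)$ is not zero by Lemma~\ref{scalar}.  Therefore
$\Ext^n_R(k,\alpha)\ne0$.  By Lemma~\ref{key} the complex $X$ has infinite
G-dimension, and hence so does one of its cohomology modules.  When $n=a$ the
only such module is $\hh^a(A)$, and its socle $\Ext^a_R(k,X)$ is not zero.
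\end{proof}

\section{Biduality over the enveloping algebra}
\label{Biduality}

For the rest of the paper $K$ is a noetherian ring and $\sigma\col K\to S$ is a
flat homomorphism essentially of finite type.  We fix a surjection of
$K$-algebras $P\to S$, where $P$ is a localization of $K[x_1,\dots,x_d]$, and
use the notation of the introduction.  The next result contains
Theorem~\ref{igdim} and the local part of Theorem~\ref{ivanishing}.

\begin{theorem}
\label{vanishing}
Let $M$ be a finite $S$-module and $\fn$ a prime in $\Supp_SM$, and let $Q$ be
the local ring of $\Se$ at $\mu^{-1}(\fn)$.  Assume that $n>\delta(\fn)$, or
that $n=\delta(\fn)$ and $\sigma$ is Cohen-Macaulay at $\fn$.  The conditions
\begin{enumerate}[\quad\rm(i)]
\item $\sigma$ is Gorenstein at $\fn$ and $\gdim_{S_\fn}M_\fn$ is finite,
\item $\gdim_QM_\fn$ is finite,
\item $E_n(M)_\fn=0$,
\item $\sigma$ is Gorenstein at $\fn$,
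\end{enumerate}
satisfy {\rm(i)}$\iff${\rm(ii)}$\implies${\rm(iii)}$\implies${\rm(iv)}.  They
are all equivalent when $M=S$.
\end{theorem}

\begin{corollary}
\label{locus}
If $n\ge\dim S+d$, then
\[
\Supp_SE_n(S)=\{\fn\in\Spec S\mid\sigma\text{ is not Gorenstein at }\fn\}\,.
\]
When $K$ is a field and $S$ is finitely generated over $K$, this holds for
$n\ge2\dim S$.
\end{corollary}

The proofs follow that of Lemma~\ref{cokernel}.  First we make the connection
with the preceding sections.

\begin{chunk}
\label{reduction}
Let $D=\Shift^d\Rhom_P(S,P)$ be the relative dualizing complex of $\sigma$.  By
\cite[Theorem 1.2]{AILN} it is homologically finite and the homothety
$S\to\Rhom_S(D,D)$ is an isomorphism.  By \cite[Theorems 1 and 4.1]{AILN} there
is an isomorphism
\[
\Rhom_{\Se}(S,\Se)\simeq\Rhom_S(D,S)\quad\text{in}\quad\dcat(S)\,.
\]
The map $\sigma$ is Gorenstein at $\fn$ if and only if $D_\fn$ is invertible;
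see \cite[2.1]{AI}.

Let $J$ be an injective resolution of $\Se$ over itself and set
$A=\Hom_{\Se}(S,J)$.  This is a bounded below complex of injective $S$-modules
with $\hh^n(A)=\HH^n$.  For every complex $X$ of $S$-modules one has
\begin{equation}
\label{eq:coinduced}
\Hom_{\Se}(X,J)=\Hom_S(X,A)\,.
\end{equation}
For each $\fn$, the results of Sections~\ref{Semidualizing complexes} and
\ref{Cohomology of the dual} apply to $R=S_\fn$ and $C=D_\fn$, with
$C^*\simeq A_\fn$.
\end{chunk}

\begin{lemma}
\label{numbers}
For $C=D_\fn$ the numbers defined in \emph{\ref{setup}} satisfy
\[
-c=\depth F(\fn)+t(\fn)\quad\text{and}\quad
a=\delta(\fn)=\depth S_\fn+\depth F(\fn)+t(\fn)\,.
\]
Moreover, $\dim F(\fn)+t(\fn)\le d$.  If $\sigma$ is Cohen-Macaulay at $\fn$
and $r=1$, then $\sigma$ is Gorenstein at $\fn$.
\end{lemma}

\begin{proof}
Let $P'$ be the localization of $P$ at the preimage of $\fn$, and $L$ a minimal
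free resolution of $S_\fn$ over $P'$.  Set $\fp=\fn\cap K$.  The local ring
$P'/\fp P'$ is regular of dimension $d-t(\fn)$ and maps onto $F(\fn)$, which
gives the inequality.  By flatness, $L/\fp L$ is a minimal free resolution of
$F(\fn)$ over it.  Hence $L$ has length $l=d-t(\fn)-\depth F(\fn)$.

As $D_\fn\simeq\Shift^d\Hom_{P'}(L,P')$ over $P'$, one gets $c=l-d$ and
$r=\rank L_l$.  When $F(\fn)$ is Cohen-Macaulay the latter number is its type,
and the last assertion follows.  Finally, \eqref{eq:coinduced} yields
$\depth A_\fn=\delta(\fn)$, so $\delta(\fn)=a=\depth S_\fn-c$ by
\eqref{eq:depths}.
\end{proof}

The maps $\eta^n_M$ of \ref{evaluation} are defined over $S$ as well.  They
commute with localization, because $\tau^{\le n}N$ is homologically finite.
The next lemma is a variant of the exact sequence of Auslander and Bridger
\cite{AB} for the biduality map.

\begin{lemma}
\label{cokernel}
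For each finite $S$-module $M$ and each $n\ge0$ one has
$E_n(M)\cong\coker(\eta^n_M)$.
\end{lemma}

\begin{proof}
Let $L'$ be the subcomplex $0\to L_{n+1}\to\cdots\to L_0\to0$ of the resolution
$L$ of $M$, and set $X=\Hom_{\Se}(L',\Se)$.  There is an exact triangle
\[
\tau^{\le n}X\longrightarrow X\longrightarrow\Shift^{-n-1}T_n(M)\longrightarrow
\]
in $\dcat(\Se)$.  The module $\Hom_{\dcat(\Se)}(X,\Shift^i\Se)=\hh^i(L')$
equals $M$ for $i=0$ and is zero for $i=1$.  The triangle thus induces an exact
sequence
\[
M\longrightarrow\Hom_{\dcat(\Se)}(\tau^{\le n}X,\Se)\longrightarrow
E_n(M)\longrightarrow0\,.
\]
One has $\tau^{\le n}X=\tau^{\le n}\Hom_{\Se}(L,\Se)$, and the first map sends
$x\in M$ to the restriction of the morphism $\Rhom_{\Se}(M,\Se)\to\Se$ induced
by $x$.  Computing with $J$ and using \eqref{eq:coinduced} twice, for $M$ and
for $\tau^{\le n}\Hom_S(M,A)$, identifies this map with $\eta^n_M$.
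\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{vanishing}}]
Set $N=\Hom_S(M,A)$.  By \ref{gdim} and \eqref{eq:coinduced}, condition (ii)
means that $N_\fn$ is homologically finite and that the biduality morphism
$M_\fn\to\Rhom_{S_\fn}(N_\fn,A_\fn)$ is an isomorphism.

(ii)$\implies$(iii).  By \ref{gdim}, applied over $Q$, one has
$\sup N_\fn\le\depth Q\le n$.  Hence $\tau^{\le n}N_\fn\simeq N_\fn$, and
$(\eta^n_M)_\fn$ is bijective.  Now use Lemma~\ref{cokernel}.

(iii)$\implies$(iv).  The map $(\eta^n_M)_\fn$ is surjective by
Lemma~\ref{cokernel}, and $a=\delta(\fn)$ by Lemma~\ref{numbers}.  If $n>a$,
then $D_\fn$ is invertible by Lemma~\ref{surjective}.  If $n=a$ and $\sigma$ is
Cohen-Macaulay at $\fn$, that lemma gives $r=1$, and Lemma~\ref{numbers}
applies.

(i)$\iff$(ii).  Under either condition $\sigma$ is Gorenstein at $\fn$, by what
has just been proved.  Thus $A_\fn$ is a shift of $S_\fn$, and the description
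of (ii) given above says precisely that $\gdim_{S_\fn}M_\fn$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary \emph{\ref{locus}}]
Lemma~\ref{numbers} gives $\delta(\fn)\le\dim S+\dim F(\fn)+t(\fn)$, with strict
inequality unless $\sigma$ is Cohen-Macaulay at $\fn$.  The number
$\dim F(\fn)+t(\fn)$ is at most $d$, and it is at most $\dim S$ when $S$ is
finitely generated over a field $K$.  Thus Theorem~\ref{vanishing} applies with
$M=S$ at every prime $\fn$.
\end{proof}

The bounds on $n$ in Theorem~\ref{vanishing} are optimal.  For Cohen-Macaulay
maps the bound is attained at every generic point of the non-Gorenstein locus
of depth at least two:

\begin{proposition}
\label{sharp}
If $\depth S_\fn\ge2$ and $\sigma$ is Gorenstein at each prime properly
contained in $\fn$, then $E_n(S)_\fn=0$ for $0\le n<\delta(\fn)$.
\end{proposition}

\begin{proof}
Combine Lemmas~\ref{below}(2), \ref{numbers}, and \ref{cokernel}.
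\end{proof}

Without the Cohen-Macaulay hypothesis the value $n=\delta(\fn)$ must be
excluded.

\begin{example}
Let $K$ be a field, $S=K[x,y]/(x^2,xy)$, and $\fn=(x,y)$; then $\delta(\fn)=0$.
One has $\sup D=0$ and $\hh^0(D)\cong K$, so
$\tau^{\le0}A\simeq\Hom_S(K,S)\cong K$.  Hence $\eta^0_S$ is surjective and
$E_0(S)=0$, although $S_\fn$ is not Gorenstein.
\end{example}

\section{Gorenstein homomorphisms}
\label{Gorenstein homomorphisms}

It remains to translate the results of Section~\ref{Cohomology of the dual}
into statements about the modules $\HH^n$.  Recall from \cite[Theorem 3]{AI}
that $(\HH^{t(\fq)})_\fq\ne0$ for each minimal prime $\fq$ of $S$.

\begin{theorem}
\label{single}
Assume that $\Spec S$ is connected.  Set $t=t(\fq)$ for some minimal prime
$\fq$, and $b=\inf\{n\mid\HH^n\ne0\}$.  The following conditions are
equivalent.
\begin{enumerate}[\quad\rm(i)]
\item $\sigma$ is Gorenstein.
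\item $\pd_S\HH^t$ is finite.
\item $\gdim_S\HH^b$ is finite.
\item $\gdim_{\Se}\HH^n$ is finite for some $n$ with $\HH^n\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\sigma$ is Gorenstein, then every $\HH^n$ is projective by
\ref{reduction}.  This gives (ii) and (iii), and also (iv), in view of
Theorem~\ref{vanishing}.

(ii)$\implies$(i).  The rank of $\HH^t$ is locally constant on $\Spec S$, hence
constant.  It is positive, because $(\HH^t)_\fq$ is non-zero and is free over
the artinian ring $S_\fq$.  Theorem~\ref{local}(2) now shows that $D_\fn$ is
invertible for every $\fn$.

(iii) or (iv)$\implies$(i).  Let $H$ be the module in question.  By
Theorem~\ref{local}(1) in case (iii), and by Theorem~\ref{vanishing} in case
(iv), the map $\sigma$ is Gorenstein at each $\fn\in\Supp_SH$.  For such $\fn$
one then has $H_\fn\cong S_\fn$.  The non-empty closed set $\Supp_SH$ is
therefore open, so it equals $\Spec S$.
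\end{proof}

\begin{theorem}
\label{window}
Let $\fn$ be minimal among the primes at which $\sigma$ is not Gorenstein, and
set $n=\delta(\fn)$.  The $S_\fn$-module $(\HH^n\oplus\HH^{n+1})_\fn$ has
infinite G-dimension.

If $\sigma$ is Cohen-Macaulay and $\Spec S$ is connected, then $(\HH^n)_\fn$
has depth zero and infinite G-dimension, and $n=t(\fq)+\depth S_\fn$ for every
minimal prime $\fq$.
\end{theorem}

\begin{proof}
Theorem~\ref{critical} applies to $C=D_\fn$ and gives the first assertion.
When $\sigma$ is Cohen-Macaulay one has $r\ge2$ by Lemma~\ref{numbers}, so it
also gives the stated properties of $(\HH^n)_\fn$.  If in addition $\Spec S$ is
connected, then $D$ has a single non-zero cohomology module by
\cite[Theorem 1]{AI}.  Hence $\sup D_\fn=\sup D_\fq=-t(\fq)$, and
Lemma~\ref{numbers} yields the value of $n$.
\end{proof}

Theorem~\ref{iwindow} follows: under its hypotheses a prime $\fn$ as above
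would satisfy $1\le\depth S_\fn\le\dim S$.  The algebra of \cite{BM} shows that
the hypothesis on associated primes cannot be dropped, even if the range of
degrees is enlarged by one.  The top degree of the range cannot be dropped
either.

\begin{example}
\label{veronese}
Let $K$ be a field, $m\ge2$, and $B=K[y_1,\dots,y_m]$ with its standard
grading.  Let $M_i$ be the sum of the spaces $B_j$ with $j\equiv i$ modulo
$m+1$, and set $S=M_0$.  Each $M_i$ is a maximal Cohen-Macaulay $S$-module,
invertible away from the homogeneous maximal ideal $\fn$.  The canonical module
of $S$ is $M_1$, which needs $m$ generators, so $S$ is not Gorenstein.  Here
$t=\dim S=m$.

Multiplication induces a morphism $M_1\lotimes_SM_1\to M_2$ that is surjective
on $\hh^0$ and is an isomorphism away from $\fn$.  Its cone thus has cohomology
only in negative degrees, and of finite length.  For $0<i<m$ one therefore has
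\[
\HH^{m+i}\cong\Ext^i_S(M_1,S)\cong\Ext^i_S(M_1\lotimes_SM_1,M_1)
\cong\Ext^i_S(M_2,M_1)=0\,.
\]
Thus $\HH^n=0$ for $t<n<t+\dim S$.  Moreover $\delta(\fn)=2m$, so
Proposition~\ref{sharp} shows that the bound $2\dim S$ in Corollary~\ref{locus}
is attained.
\end{example}

\begin{remark}
\label{open}
Let $K$ be a field and $S$ a finite $K$-algebra.  Total reflexivity of $S$ over
$\Se$ consists of three conditions: the vanishing of $\HH^n$ for all $n>0$, the
corresponding vanishing for the dual module $\HH^0$, and the bijectivity of the
biduality map.  Theorem~\ref{vanishing}, with $n=0$, shows that the
\emph{surjectivity} of the biduality map alone forces $S$ to be Gorenstein.
The commutative Tachikawa conjecture \cite{ABS} asserts that the first
condition alone does so as well.  The arguments in this paper neither prove nor
disprove it.
\end{remark}

\end{document}
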